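\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}
\DeclarePairedDelimiter\Span{\langle}{\rangle}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\title[Heat kernel estimates from the cutoff energy condition]{A Direct Proof of
the Cutoff Energy Characterization of Sub-Gaussian Heat Kernel Estimates}
\author{Claude}
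\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of Anttila's theorem that sub-Gaussian
heat kernel estimates are equivalent to volume doubling, the Poincar\'e inequality
and the cutoff energy condition. The proof uses neither the cutoff Sobolev
inequality, nor the parabolic Harnack inequality, nor any earlier characterization
of heat kernel estimates. Its main idea is to compare a resolvent with a single
cutoff function, and to measure the level sets of the difference by the energy
measure of that cutoff function.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Consider a complete, locally compact, separable metric space $(X,d)$, a Radon
measure $\mu$ of full support, and a strongly local regular Dirichlet form
$(\E,\F)$ on $L^2(X,\mu)$ with energy measures $\Gamma\Span{f}$. Write
$V(x,r):=\mu(B(x,r))$. The \emph{sub-Gaussian heat kernel estimates} with walk
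dimension $\beta$ ask for a heat kernel such that
\begin{equation}\label{eq:HKbeta}\tag{$\textup{HKE}(\beta)$}
\begin{aligned}
 p_t(x,y)&\ge \frac{c}{V(x,t^{1/\beta})}
 \exp\Big(-\Big(\frac{d(x,y)^\beta}{ct}\Big)^{\frac1{\beta-1}}\Big),\\
 p_t(x,y)&\le \frac{C}{V(x,t^{1/\beta})}
 \exp\Big(-\Big(\frac{d(x,y)^\beta}{Ct}\Big)^{\frac1{\beta-1}}\Big)
\end{aligned}
\end{equation}
for all $x,y\in X$ and $t>0$.

Barlow and Bass \cite{BB} on graphs, and Barlow, Bass and Kumagai \cite{BBK} on
geodesic spaces, characterized these estimates by volume doubling, the Poincar\'e
inequality and the \emph{cutoff Sobolev inequality}. The last condition was later
simplified by Andres and Barlow \cite{AB} and by Grigor'yan, Hu and Lau
\cite{GHL}. Anttila \cite{An} replaced it by the \emph{cutoff energy condition}
$\textup{CE}_\delta(\beta)$. This requires, for each ball $B(x,R)$, a cutoff
function $\xi$ for $B(x,R)\subseteq B(x,2R)$ with
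\[
 \Gamma\Span{\xi}(B(y,r))\le C\Big(\frac rR\Big)^\delta\frac{V(y,r)}{r^\beta}
 \qquad\text{for all } y\in X \text{ and } 0<r\le 3R.
\]
More recently, Eriksson-Bique \cite{EB} resolved the resistance conjecture by
showing that an upper bound on capacities is already enough.

The proofs in \cite{An} and \cite{EB} are reductions. Both derive the cutoff
Sobolev inequality, the first by a trace inequality and the second by a Whitney
extension, and then quote the earlier characterizations. The converse direction in
\cite{An} quotes \cite{GHL} again, and also the H\"older regularity of caloric
functions from \cite{BGK}. A complete proof along either route therefore includes
several long papers.

\subsection{Main result}
We prove the following theorem of \cite{An} using only textbook facts on Dirichlet
forms and doubling measures. The conditions are defined in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:geodesic}
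Let $(X,d,\mu)$ and $(\E,\F)$ be as above, let $(X,d)$ be geodesic, and let
$\beta>2$. Then \ref{eq:HKbeta} holds if and only if $\mu$ is doubling and both
$\textup{PI}(\beta)$ and $\textup{CE}_\delta(\beta)$ hold for some $\delta>0$.
\end{theorem}

The general form of the theorem in \cite[Section 4]{An}, for arbitrary radial scale
functions and without geodesics, is contained in Theorem~\ref{thm:main}. Bounded
spaces are allowed, and the uniform perfectness assumed in \cite{An} is not needed.

\subsection{Outline of the methods}
We show that both sides of the equivalence amount to one inequality for the
resolvent $G_r=(I-r^\beta L)^{-1}$ of the generator $L$:
\begin{equation}\label{eq:informal}
 G_r\one_E\ge\eta \ \text{ on } B(x,r)
 \quad\text{whenever $E$ fills half of $B(x,r)$.}
\end{equation}

The main step is to derive \eqref{eq:informal} from the cutoff energy condition.
The usual De Giorgi and Moser iterations work on shrinking balls. They need a new
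cutoff function at each step, and the cutoff Sobolev inequality serves to absorb
the resulting errors. We instead fix one cutoff function $\xi$ and compare a
supersolution $u$ with a small multiple $\tau\xi$. Up to a lower order term, the
energy of $(\xi-u/\tau-k)^+$ is at most the $\Gamma\Span{\xi}$-measure of the set
where this function is positive. The cutoff energy condition gives a Sobolev
inequality for the same measure $\Gamma\Span{\xi}$, so an iteration in the level
$k$ alone finishes the argument. Everything else follows from \eqref{eq:informal}
by the maximum principle, two test function computations and Nash's argument.

To our knowledge, this use of the cutoff energy condition is new. The tools are
not, and we record their origins.
\begin{itemize}[leftmargin=*]
\item Lemma~\ref{lem:sobolev} is a special case of the Sobolev--Poincar\'e
inequalities of \cite{An}, which build on Haj{\l}asz and Koskela \cite{HK}. We
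include a short proof. The logarithmic estimate is Moser's \cite{Mo}, and the
iteration in levels is Stampacchia's \cite{St}.
\item The comparison across annuli in Lemma~\ref{lem:decay}, and the passage from
the resolvent to the semigroup, are a variant of the argument of Li and Sun
\cite{LS}. Gao, Song, Yu and Zhang \cite{GSYZ} give a probabilistic version.
\item Lemma~\ref{lem:nash} is Nash's argument \cite{Na} with a volume weight, as in
\cite{BCS} and as suggested in \cite{LS}. Deriving H\"older continuity from a
growth estimate, near diagonal lower bounds from H\"older continuity, and full
lower bounds by chaining is classical; see \cite{Mo,GT}.
\item Truncated resolvents are used as cutoff functions in \cite{BBK,AB,An}.
\end{itemize}

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes the terminology. In Section~\ref{sec:res} we prove
that \eqref{eq:informal} is equivalent to the Poincar\'e inequality together with
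the cutoff energy condition. In Section~\ref{sec:HK} we prove that it is equivalent
to the heat kernel estimates, and deduce Theorem~\ref{thm:geodesic}.

\subsection*{Conventions}
We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on the constants in the
assumptions in force. Unless indicated otherwise, norms, inner products, averages
$f_E:=\mu(E)^{-1}\int_Ef\,d\mu$ and the words ``almost everywhere'' refer to $\mu$.
Inequalities between measurable functions, and oscillations, are understood up to
null sets. For $B=B(x,r)$ we put $aB:=B(x,ar)$.

\section{Preliminary}\label{sec:prelim}

\subsection{Metric measure spaces}
The space $(X,d,\mu)$ and the form $(\E,\F)$ are as in the first sentence of the
Introduction. Until the proof of Theorem~\ref{thm:geodesic} we also assume that
$\mu$ is \emph{doubling}, that is, $V(x,2r)\lesssim V(x,r)<\infty$ for all $x$ and
$r$. Then closed balls are compact, and there is $\alpha>0$ with
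\begin{equation}\label{eq:VD}
 V(x,R)\lesssim\Big(\frac{R+d(x,y)}{r}\Big)^\alpha V(y,r)
 \qquad\text{for } x,y\in X \text{ and } 0<r\le R;
\end{equation}
see \cite{He}. We call a Borel subset $E$ of a ball $B$ \emph{large in $B$} if
$\mu(E)\ge\mu(B)/2$.

We fix a \emph{radial scale function}: an increasing homeomorphism $\Psi$ of
$(0,\infty)$ such that, for some $\beta_U\ge\beta_L>1$,
\begin{equation}\label{eq:Psi}
 (R/r)^{\beta_L}\lesssim\Psi(R)/\Psi(r)\lesssim(R/r)^{\beta_U}
 \qquad\text{for } 0<r\le R.
\end{equation}
Put $\Phi(s):=\sup_{r>0}(s/r-1/\Psi(r))$, so that $0\le\Phi(s)<\infty$ for $s\ge0$.

\subsection{Dirichlet forms}
Let $L\le0$ be the generator of $(\E,\F)$, let $D(L)$ be its domain, and let
$P_t=e^{tL}$. We write $\E(f):=\E(f,f)$. The \emph{resolvent at scale $r$} is
\[
 G_r:=(I-\Psi(r)L)^{-1}=\frac1{\Psi(r)}\int_0^\infty e^{-t/\Psi(r)}P_t\,dt .
\]
If $S$ is a bounded Borel set, then $h=G_r\one_S\in D(L)$ satisfies $0\le h\le1$,
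$\abs{Lh}\le1/\Psi(r)$ and
\begin{equation}\label{eq:res}
 \Psi(r)\,\E(h,g)=\Span{\one_S-h,g}\qquad\text{for all } g\in\F .
\end{equation}

Functions in $\F$ are taken quasicontinuous, and constants are given zero energy.
Put $\F_b:=\F\cap L^\infty$. We use the following standard facts; see
\cite[Sections 1.4, 2.1 and 3.2]{FOT} and, for \ref{E3}, \cite[Theorem 4.3.8]{CF}.
\begin{enumerate}[label=\textup{(E\arabic*)},leftmargin=*]
\item\label{E1} The mutual energy measure $\Gamma\Span{f,g}$ is symmetric and
bilinear, has total mass $\E(f,g)$, and satisfies the Cauchy--Schwarz inequality.
Neither $\Gamma\Span{f}=\Gamma\Span{f,f}$ nor $\mu$ charges sets of zero capacity.
\item\label{E2} The algebra $\F_b+\R$ is stable under Lipschitz maps and contains
$\F_b$ as an ideal. The Leibniz rule and the $C^1$ chain rule hold on it.
\item\label{E3} $\Gamma\Span{f}(\{f=a\})=0$ for all $a\in\R$. In particular,
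$\Gamma\Span{(f-a)^+,g}=\one_{\{f>a\}}\Gamma\Span{f,g}$.
\item\label{E4} An inequality $f\le a$ that holds almost everywhere on an open set
holds quasi-everywhere on it. A sequence converging in $\F$ has a subsequence
converging quasi-everywhere.
\end{enumerate}
A \emph{cutoff function} for $K\subseteq\Omega$ is a function
$\varphi\in\F\cap C(X)$ with $0\le\varphi\le1$, $\varphi=1$ on $K$ and $\varphi=0$
outside $\Omega$. By \ref{E3}, $\Gamma\Span{\varphi}$ is carried by
$\Omega\setminus K$. By regularity, such a function exists whenever $K$ is compact
and $\Omega$ is open.

\subsection{Main assumptions}

\begin{definition}
The \emph{Poincar\'e inequality} \ref{eq:PI} holds if there is $\sigma\ge1$ such
that, for every ball $B$ of radius $r$ and every $f\in\F$,
\begin{equation}\label{eq:PI}\tag{$\textup{PI}(\Psi)$}
 \int_B(f-f_B)^2\,d\mu\lesssim\Psi(r)\,\Gamma\Span{f}(\sigma B).
\end{equation}
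The \emph{cutoff energy condition} \ref{eq:CE} holds if every ball $B$ of radius $R$
admits a cutoff function $\xi$ for $B\subseteq2B$ with
\begin{equation}\label{eq:CE}\tag{$\textup{CE}_\delta(\Psi)$}
 \Gamma\Span{\xi}(B(y,r))\lesssim\Big(\frac rR\Big)^\delta\frac{V(y,r)}{\Psi(r)}
 \qquad\text{for } y\in X \text{ and } 0<r\le3R .
\end{equation}
For $\Psi(r)=r^\beta$ we write $\textup{PI}(\beta)$ and $\textup{CE}_\delta(\beta)$.
\end{definition}

It makes no difference to require \ref{eq:CE} only for $R<\diam(X)$, since
otherwise $X$ is compact and $\xi=1$ works.

\begin{definition}
The \emph{heat kernel estimates} \ref{eq:HK} hold if each $P_t$ has an integral
kernel $p_t\ge0$ and there are $C_1,C_2,\kappa>0$ such that, for all $t>0$ and
almost all $x,y\in X$,
\begin{equation}\label{eq:HK}\tag{$\textup{HKE}(\Psi)$}
\begin{aligned}
 p_t(x,y)&\lesssim V(x,\Psi^{-1}(t))^{-1}\exp\big(-C_1t\Phi(C_2d(x,y)/t)\big),\\
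 p_t(x,y)&\gtrsim V(x,\Psi^{-1}(t))^{-1}
 \qquad\text{if } d(x,y)\le\kappa\Psi^{-1}(t).
\end{aligned}
\end{equation}
\end{definition}

\begin{definition}
The \emph{resolvent condition} \ref{eq:R} holds if there is $\eta\in(0,1]$ such
that, for every ball $B$ of radius $r$ and every set $E$ that is large in $B$,
\begin{equation}\label{eq:R}\tag{$\textup{R}(\Psi)$}
 G_r\one_E\ge\eta\quad\text{on } B .
\end{equation}
\end{definition}

\subsection{An auxiliary lemma}
We need the following form of the maximum principle.

\begin{lemma}\label{lem:max}
Let $K\subseteq\Omega$ with $K$ compact and $\Omega$ open. Let $u\in D(L)$ be
bounded, $a\in\R$ and $r>0$. If $u-\Psi(r)Lu\le a$ on $K$ and $u\le a$ on
$\Omega\setminus K$, then $u\le a$ on $K$.
\end{lemma}

\begin{proof}
Take a cutoff function $\varphi$ for $K\subseteq\Omega$. Then
$g:=\varphi\,(u-a)^+\in\F$ equals $\one_K(u-a)^+$. By \ref{E4}, $(u-a)^+=0$ holds
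$\Gamma\Span{\varphi}$-almost everywhere, so the Leibniz rule gives
$\E(u,g)=\int_{\{u>a\}}\varphi\,d\Gamma\Span{u}\ge0$. Hence
$0\le\Span{-\Psi(r)Lu,g}\le\Span{a-u,g}=-\norm{g}_2^2$.
\end{proof}

\section{Resolvents and the cutoff energy condition}\label{sec:res}

This section is devoted to the following equivalence.

\begin{theorem}\label{thm:res}
The resolvent condition \ref{eq:R} holds if and only if \ref{eq:PI} and
\ref{eq:CE} hold for some $\delta>0$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:res}; Part (I)}
Assume \ref{eq:PI} and \ref{eq:CE}. We may take $\delta\le1$. Fix a ball $B$ of
radius $R$, a set $E$ that is large in $B$, and the cutoff function $\xi$ for
$B\subseteq2B$ given by \ref{eq:CE}. Define
\[
 \nu:=\frac{\Psi(R)\,\Gamma\Span{\xi}+\one_{2B}\,\mu}{\mu(B)},
 \qquad
 \mathcal D(f):=\frac{\Psi(R)}{\mu(B)}\,\Gamma\Span{f}(3\sigma B).
\]
The measure $\nu$ is carried by $2B$. By \ref{eq:CE} and \eqref{eq:Psi},
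\begin{equation}\label{eq:nu}
 \nu(B(y,r))\lesssim\Big(\frac rR\Big)^\delta\,
 \frac{\Psi(R)}{\mu(B)}\,\frac{V(y,r)}{\Psi(r)}
 \qquad\text{for } y\in X \text{ and } 0<r\le3R .
\end{equation}
In particular, $\nu(X)\lesssim1$.

\begin{lemma}\label{lem:sobolev}
Let $q:=2+\delta/\alpha$. Then
$\norm{f}_{L^q(\nu)}\lesssim\mathcal D(f)^{1/2}+\abs{f_E}$ for all $f\in\F+\R$.
\end{lemma}

\begin{proof}
By regularity, \ref{E1}, \ref{E4} and Fatou's lemma, we may assume that $f$ is
continuous. Let $r_k:=2^{-k}R$. For $y\in2B$, let $f_k(y)$ be the average of $f$
over $B(y,r_k/\sigma)$. Then $f_k\to f$ pointwise. By \ref{eq:PI} and doubling,
\[
 \abs{f_{k+1}(y)-f_k(y)}^2\lesssim
 \frac{\Psi(r_k)}{V(y,r_k)}\,\Gamma\Span{f}(B(y,r_k))
 \lesssim2^{k\alpha}\mathcal D(f).
\]
Integrate the first inequality against $\nu$. Fubini's theorem, doubling and
\eqref{eq:nu} give
\[
 \int\abs{f_{k+1}-f_k}^2\,d\nu
 \lesssim\int_{3B}\frac{\Psi(r_k)\,\nu(B(z,r_k))}{V(z,r_k)}\,d\Gamma\Span{f}(z)
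 \lesssim2^{-k\delta}\mathcal D(f).
\]
Since $\alpha(q-2)=\delta$, the two displays yield
$\int\abs{f_{k+1}-f_k}^q\,d\nu\lesssim2^{-k\delta/2}\mathcal D(f)^{q/2}$. Summing
the $L^q(\nu)$ norms, we get $\norm{f-f_0}_{L^q(\nu)}\lesssim\mathcal D(f)^{1/2}$.
Finally, $f_0(y)$ and $f_E$ are averages over subsets of $3B$ of measure comparable
to $\mu(3B)$. So \ref{eq:PI} on $3B$ gives
$\abs{f_0-f_E}\lesssim\mathcal D(f)^{1/2}$ on $2B$.
\end{proof}

The next proof is the heart of the paper.

\begin{proof}[Proof of Theorem \ref{thm:res}: \ref{eq:PI} and \ref{eq:CE} imply \ref{eq:R}]
Let $\lambda:=1/\Psi(R)$ and $u:=G_R\one_E+\varepsilon$, where
$0<\varepsilon\le1$. Then $\varepsilon\le u\le2$, and by \eqref{eq:res},
\begin{equation}\label{eq:super}
 \E(u,g)\ge\lambda\Span{\one_E-u,g}\qquad\text{for } 0\le g\in\F .
\end{equation}

\emph{Step 1: $u$ is rarely small.} By \ref{eq:CE} there is a cutoff function
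$\varphi$ for $3\sigma B\subseteq6\sigma B$ with
$\E(\varphi)\lesssim\lambda\mu(B)$. Taking $g=\varphi^2/u$ in \eqref{eq:super},
\begin{align*}
 \lambda\int_E\frac{d\mu}u-\lambda\int\varphi^2\,d\mu
 &\le2\int\varphi\,d\Gamma\Span{\log u,\varphi}
   -\int\varphi^2\,d\Gamma\Span{\log u}\\
 &\le2\E(\varphi)-\frac12\int\varphi^2\,d\Gamma\Span{\log u}.
\end{align*}
Thus $\mathcal D(\log u)\lesssim1$ and $(1/u)_E\lesssim1$. Since
$\abs{\log u}\le1+1/u$, Lemma~\ref{lem:sobolev} gives
$\norm{\log u}_{L^q(\nu)}\lesssim1$. Therefore
\begin{equation}\label{eq:rare}
 \nu(\{u<\tau\})\lesssim\abs{\log\tau}^{-q}\qquad\text{for } 0<\tau<1 .
\end{equation}

\emph{Step 2: comparison with $\xi$.} Let $w:=\xi-u/\tau$. For $k\ge0$ put
$w_k:=(w-k)^+\in\F$ and $U_k:=\{w>k\}$. Then $0\le w_k\le1$ and
$U_k\subseteq2B\cap\{u<\tau\}$. By \ref{E3}, Cauchy--Schwarz and \eqref{eq:super},
\[
 \E(w_k)=\E(\xi,w_k)-\tau^{-1}\E(u,w_k)
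 \le\tfrac12\Gamma\Span{\xi}(U_k)+\tfrac12\E(w_k)+\lambda\mu(U_k).
\]
Hence $\mathcal D(w_k)\le2\nu(U_k)$. Also
$(w_k)_E\le2\nu(U_k)\lesssim\nu(U_k)^{1/2}$. Chebyshev's inequality and
Lemma~\ref{lem:sobolev} now give
\[
 (l-k)^q\,\nu(U_l)\le\norm{w_k}_{L^q(\nu)}^q\lesssim\nu(U_k)^{q/2}
 \qquad\text{for } 0\le k<l .
\]
Let $a_j:=\nu(U_{k_j})$, where $k_j:=(1-2^{-j})/2$, and let $b:=q/2-1>0$. Then
$a_{j+1}\le C2^{jq}a_j^{1+b}$, with $C$ independent of $B$, $E$, $\varepsilon$ and
$\tau$. By \eqref{eq:rare} we can fix $\tau$, independently of $B$, $E$ and
$\varepsilon$, so that $Ca_0^b\le2^{-q/b}$. Induction gives
$a_j\le2^{-jq/b}a_0$, and so $\nu(U_{1/2})=0$. As $\xi=1$ on $B$ and
$\nu\ge\one_B\,\mu/\mu(B)$, this means that $u\ge\tau/2$ almost everywhere on $B$.
Letting $\varepsilon\to0$ gives \ref{eq:R} with $\eta=\tau/2$.
\end{proof}

\subsection{Regularity estimates}
We assume \ref{eq:R} for the rest of the section. Taking $E=B$ and using
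separability, we see that, for bounded Borel sets $S$ and $S'$,
\begin{equation}\label{eq:nbhd}
 G_r\one_{S'}\ge\eta\ \text{ on } S
 \quad\text{if } B(z,r)\subseteq S' \text{ for all } z\in S .
\end{equation}

\begin{lemma}\label{lem:decay}
There is $\theta>0$ such that, for all non-empty bounded Borel sets $S$ and all
$r,t>0$,
\[
 G_r\one_S\lesssim\exp\Big(-\theta\frac{d(\cdot,S)}r\Big)
 \qquad\text{and}\qquad
 P_t\one_S\lesssim\exp\Big(\frac t{\Psi(r)}-\theta\frac{d(\cdot,S)}r\Big).
\]
\end{lemma}

\begin{proof}
Fix $x\in X$ and let $n:=\lfloor d(x,S)/(3r)\rfloor$. For $0\le j\le n$ put
\[
 S_j:=S\cup\big(B(x,3nr)\setminus B(x,3jr)\big),\qquad h_j:=G_r\one_{S_j}.
\]
For $j<n$, let $K:=\{d(x,\cdot)\le(3j+1)r\}$, $\Omega:=B(x,(3j+2)r)$ and
$u:=(1+\eta)h_{j+1}-h_j$. Since $S_{j+1}$ misses $K$, we have $u-\Psi(r)Lu\le0$ on
$K$. On $\Omega\setminus K$, \eqref{eq:nbhd} gives
$h_j-h_{j+1}=G_r\one_{S_j\setminus S_{j+1}}\ge\eta$, so $u\le0$ there. By
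Lemma~\ref{lem:max}, $u\le0$ on $K\supseteq B(x,r)$. Hence
$G_r\one_S=h_n\le(1+\eta)^{-n}$ on $B(x,r)$. Countably many such balls cover $X$,
and the first bound follows with $\theta=\frac13\log(1+\eta)$.

Now let $S':=\{d(\cdot,S)<r\}$. By \eqref{eq:nbhd} and the integral formula for
$G_r$,
\[
 \eta P_t\one_S\le P_tG_r\one_{S'}\le e^{t/\Psi(r)}G_r\one_{S'} .
\]
The first bound, applied to $S'$, gives the second.
\end{proof}

By Lemma~\ref{lem:decay}, we can fix a constant $A\ge3$ such that, for all such $S$
and $r$,
\begin{equation}\label{eq:A}
 G_r\one_S\le\eta/2\quad\text{on the open set } \{d(\cdot,S)>(A-2)r\}.
\end{equation}

\begin{lemma}\label{lem:holder}
There is $\gamma>0$ such that, for all bounded $u\in D(L)$, $x\in X$ and
$0<r\le R$,
\[
 \osc_{B(x,r)}u\lesssim\Big(\frac rR\Big)^\gamma
 \Big(\norm{u}_{L^\infty(B(x,R))}+\Psi(R)\norm{Lu}_{L^\infty(B(x,R))}\Big).
\]
In particular, $u$ has a continuous version if $Lu$ is bounded on every ball.
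\end{lemma}

\begin{proof}
Suppose that $2Ar\le R$. Let $B:=B(x,r)$, $K:=\{d(x,\cdot)\le Ar\}$ and
$\Omega:=2AB$. Let $m$ and $m+\omega$ be the essential infimum and supremum of $u$
on $\Omega$, and let $k:=\Psi(r)\norm{Lu}_{L^\infty(B(x,R))}$, which we may assume
finite. After replacing $u$ by $-u$ if necessary,
$E:=B\cap\{u\ge m+\omega/2\}$ is large in $B$. Put
$v:=\frac\omega2G_r\one_E-u$. Then
\[
 v-\Psi(r)Lv=\tfrac\omega2\one_E-u+\Psi(r)Lu\le k-m\quad\text{on } K,
\]
and $v\le\eta\omega/4-m$ on $\Omega\setminus K$ by \eqref{eq:A}.
Lemma~\ref{lem:max} gives $v\le\eta\omega/4+k-m$ on $K$. By \ref{eq:R}, it follows
that $u\ge m+\eta\omega/4-k$ on $B$. Thus
\[
 \osc_{B(x,r)}u\le\Big(1-\frac\eta4\Big)\osc_{B(x,2Ar)}u
 +\Psi(r)\norm{Lu}_{L^\infty(B(x,R))} .
\]
Iterate this over the radii $r=(2A)^{-j}R$. Since
$\Psi(r)\lesssim(2A)^{-j}\Psi(R)$ and $(2A)^{-1}<1-\eta/4$, the claim follows with
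$(2A)^{-\gamma}=1-\eta/4$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:res}; Part (II)}
Each of the two conditions follows by testing \eqref{eq:res} once.

\begin{proof}[Proof of Theorem \ref{thm:res}: \ref{eq:R} implies \ref{eq:PI}]
Let $B$ be a ball of radius $r$. By truncation it suffices to consider
$f\in\F_b$. Let $m$ be a median of $f$ on $B$, so that $E:=B\cap\{f\le m\}$ is
large in $B$. Put
\[
 g:=(f-m)^+,\qquad h:=G_r\one_E,\qquad\zeta:=(h-\eta/2)^+ .
\]
Then $g=0$ on $E$, and $h\zeta\ge\eta^2/2$ on $B$. By \eqref{eq:A} and \ref{E4},
$\zeta=0$ quasi-everywhere outside $AB$. Testing \eqref{eq:res} with $g^2\zeta$
and using \ref{E3},
\begin{align*}
 \frac{\eta^2}{2\Psi(r)}\int_Bg^2\,d\mu\le-\E(h,g^2\zeta)
 &=-\int g^2\,d\Gamma\Span{\zeta}-2\int g\zeta\,d\Gamma\Span{\zeta,g}\\
 &\le\int\zeta^2\,d\Gamma\Span{g}\le\Gamma\Span{f}(AB).
\end{align*}
The same argument applies to $-f$ and $-m$. Since
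$\int_B(f-f_B)^2\,d\mu\le\int_B(f-m)^2\,d\mu$, we obtain \ref{eq:PI} with
$\sigma=A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:res}: \ref{eq:R} implies \ref{eq:CE}]
Given $B(x,R)$, let $r:=R/A$, $S:=B(x,R+r)$ and $h:=G_r\one_S$. Since
$\abs{Lh}\lesssim1/\Psi(R)$, Lemma~\ref{lem:holder} shows that $h$ is continuous
and
\begin{equation}\label{eq:hHolder}
 \abs{h(y)-h(z)}\lesssim(d(y,z)/R)^\gamma\qquad\text{for all } y,z\in X .
\end{equation}
By \eqref{eq:nbhd} and \eqref{eq:A}, the function
$\xi_{x,R}:=(2h/\eta-1)^+\wedge1$ is a cutoff function for
$B(x,R)\subseteq B(x,2R)$. It satisfies
$\Gamma\Span{\xi_{x,R}}\lesssim\Gamma\Span{h}$, so by \eqref{eq:res},
\begin{equation}\label{eq:cap}
 \E(\xi_{x,R})\lesssim\E(h)\le\mu(S)/\Psi(r)\lesssim V(x,R)/\Psi(R).
\end{equation}

Let $y\in X$ and $0<s\le3R$. Put $\varphi:=\xi_{y,s}$, $v:=h-h(y)$ and
$\omega:=\sup_{B(y,2s)}\abs v\le1$. By the Leibniz rule and Cauchy--Schwarz,
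\begin{align*}
 \int\varphi^2\,d\Gamma\Span{h}
 &=\E(h,\varphi^2v)-2\int\varphi v\,d\Gamma\Span{h,\varphi}\\
 &\le\omega\frac{V(y,2s)}{\Psi(r)}
   +\frac12\int\varphi^2\,d\Gamma\Span{h}+2\omega^2\E(\varphi).
\end{align*}
Now use $\Psi(s)\lesssim\Psi(r)$, the bound \eqref{eq:cap} for $\xi_{y,s}$, and
\eqref{eq:hHolder}. We get
\[
 \Gamma\Span{\xi_{x,R}}(B(y,s))\lesssim\omega\frac{V(y,s)}{\Psi(s)}
 \lesssim\Big(\frac sR\Big)^\gamma\frac{V(y,s)}{\Psi(s)},
\]
which is \ref{eq:CE} with $\delta=\gamma$.
\end{proof}

\section{Heat kernel estimates}\label{sec:HK}

\subsection{Main theorem}
We can now state the general result. Recall that $\mu$ is assumed to be doubling.

\begin{theorem}\label{thm:main}
The following conditions are equivalent.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item\label{a} The heat kernel estimates \ref{eq:HK} hold.
\item\label{b} The resolvent condition \ref{eq:R} holds.
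\item\label{c} Both \ref{eq:PI} and \ref{eq:CE} hold for some $\delta>0$.
\end{enumerate}
In this case there is a heat kernel that is continuous on $X\times X$ for each $t$
and satisfies \ref{eq:HK} and the semigroup identity at all points.
\end{theorem}

We need one more lemma.

\begin{lemma}\label{lem:nash}
Assume \ref{eq:R}. If $t=\Psi(R)$, $x\in X$ and $g\in L^2$, then
\[
 \norm{P_{t/4}\,g}_{L^\infty(B(x,R))}\lesssim V(x,R)^{-1/2}\norm g_2 .
\]
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:res}, \ref{eq:PI} holds. Cover $X$ by balls $B_i$ of radius $r$
with $r$-separated centers, so that the balls $\sigma B_i$ have bounded overlap.
Summing the identity
$\int_{B_i}u^2\,d\mu=\int_{B_i}(u-u_{B_i})^2\,d\mu
+\mu(B_i)^{-1}(\int_{B_i}u\,d\mu)^2$ over $i$, we get
\begin{equation}\label{eq:nash}
 \norm u_2^2\lesssim\Psi(r)\E(u)
 +\Big(\int\frac{\abs{u(z)}}{V(z,r)^{1/2}}\,d\mu(z)\Big)^2
 \qquad\text{for } u\in\F .
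\end{equation}
Let $0\le f\in L^2$ vanish outside $B(x,R)$, with $\norm f_1=1$. Put
$N(s):=\norm{P_sf}_2^2$. By duality it suffices to show that
$N(t/4)\lesssim1/V(x,R)$.

Let $0<s\le t$ and $S_j:=B(x,(j+1)R)\setminus B(x,jR)$ for $j\ge0$.
Lemma~\ref{lem:decay} at scale $R$ gives
$\Span{P_sf,\one_{S_j}}=\Span{f,P_s\one_{S_j}}\lesssim e^{-\theta j}$. Hence, by
\eqref{eq:VD}, for $r\le R$,
\[
 \int\frac{P_sf(z)}{V(z,r)^{1/2}}\,d\mu(z)
 \lesssim\frac{(R/r)^{\alpha/2}}{V(x,R)^{1/2}}
 \sum_{j\ge0}(2+j)^{\alpha/2}e^{-\theta j}
 \lesssim\frac{(R/r)^{\alpha/2}}{V(x,R)^{1/2}} .
\]
The spectral theorem gives $\E(P_sf)\le N(s/2)/s$. Apply \eqref{eq:nash} to $P_sf$
with $\Psi(r)=\varepsilon s$, where $0<\varepsilon<1$. Since
$R/r\lesssim t/(\varepsilon s)$,
\[
 N(s)\le C\varepsilon N(s/2)
 +C\Big(\frac t{\varepsilon s}\Big)^\alpha\frac1{V(x,R)} .
\]
So $M:=\sup_{0<s\le t}(s/t)^\alpha N(s)$, which is at most $\norm f_2^2<\infty$,
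satisfies $M\le C2^\alpha\varepsilon M+C\varepsilon^{-\alpha}/V(x,R)$. Choosing
$\varepsilon$ small gives $M\lesssim1/V(x,R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The equivalence of \ref{b} and \ref{c} is Theorem~\ref{thm:res}.

Assume \ref{a}. Let $E$ be large in a ball $B$ of radius $r$, and let
$t_0:=\Psi(2r/\kappa)$. For $t_0\le t\le2t_0$, the lower bound in \ref{eq:HK} and
doubling give $P_t\one_E\gtrsim1$ on $B$. As $t_0$ is comparable to $\Psi(r)$, the
integral formula for $G_r$ gives \ref{b}.

It remains to derive \ref{a} from \ref{b}. Let $t>0$ and $R:=\Psi^{-1}(t)$.

\emph{The kernel.} Apply Lemma~\ref{lem:nash} to $P_{t/4}g$ and to $tLP_{t/4}g$,
whose $L^2$ norms are at most $4\norm g_2$. This gives
\[
 \norm{P_{t/2}g}_{L^\infty(B(x,R))}+t\norm{LP_{t/2}g}_{L^\infty(B(x,R))}
 \lesssim V(x,R)^{-1/2}\norm g_2 .
\]
By Lemma~\ref{lem:holder} for bounded $g$, and then by density, $P_{t/2}g$ has a
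continuous version for every $g\in L^2$. Moreover, its values are
$P_{t/2}g(x)=\Span{k_x,g}$, where $k_x\in L^2$ satisfies
\[
 \norm{k_x}_2\lesssim V(x,R)^{-1/2},\qquad
 \norm{k_x-k_y}_2\lesssim\Big(\frac{d(x,y)}R\Big)^\gamma V(x,R)^{-1/2}
 \quad\text{if } d(x,y)<R .
\]
Define $p_t(x,y):=\Span{k_x,k_y}=P_{t/2}k_x(y)$. This function is symmetric and
continuous, and
\[
 P_tg(x)=\Span{k_x,P_{t/2}g}=\Span{p_t(x,\cdot),g}\qquad\text{for all } x .
\]
So $p_t\ge0$ is a heat kernel, and the semigroup identity holds everywhere by
continuity. Also,
\begin{equation}\label{eq:pHolder}
 \abs{p_t(x,y)-p_t(x,z)}\lesssim
 \frac{(d(y,z)/R)^\gamma}{\big(V(x,R)V(y,R)\big)^{1/2}}
 \qquad\text{if } d(y,z)<R .
\end{equation}

\emph{The lower bound.} Choose $r$ with $\Psi(r)=t/\eta$, and let
$h:=G_r\one_{B(x,r)}$. Since $\abs{Lh}\le\eta/t$, we have
$P_{t/2}h\ge h-\eta/2\ge\eta/2$ on $B(x,r)$. Hence
\[
 \eta/2\le\Span{k_x,h}\le p_t(x,x)^{1/2}V(x,r)^{1/2},
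\]
and so $p_t(x,x)\gtrsim1/V(x,R)$. By \eqref{eq:pHolder}, there is
$\kappa\in(0,1)$ such that $p_t(x,y)\gtrsim1/V(x,R)$ whenever $d(x,y)\le\kappa R$.

\emph{The upper bound.} Let $d:=d(x,y)$ and
\[
 \tau:=\exp\Big(-t\Phi\Big(\frac{\theta d}{2t}\Big)\Big)
 =\inf_{r>0}\exp\Big(\frac t{\Psi(r)}-\frac{\theta d}{2r}\Big)\in(0,1].
\]
We claim that $P_t\one_{B(y,\rho)}(x)\lesssim\tau$ for $0<\rho\le R$. If $d\ge2R$,
this follows from Lemma~\ref{lem:decay}, which now holds at every point by
continuity. If $d<2R$, then $\tau\gtrsim1$ by \eqref{eq:Psi}, and the claim is
trivial. Comparing $p_t(x,y)$ with the average of $p_t(x,\cdot)$ over $B(y,\rho)$,
and using \eqref{eq:pHolder} and \eqref{eq:VD}, we obtain
\[
 p_t(x,y)\lesssim\frac{(1+d/R)^\alpha}{V(x,R)}
 \Big(\tau\Big(\frac R\rho\Big)^\alpha+\Big(\frac\rho R\Big)^\gamma\Big).
\]
Choose $\rho:=R\tau^{1/(\alpha+\gamma)}$. The last factor is then $2\tau^{2C_1}$,
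where $C_1:=\gamma/(2\alpha+2\gamma)$. Taking $r=R$ in the infimum shows that
$\tau\le e^{1-\theta d/(2R)}$, so $(1+d/R)^\alpha\tau^{C_1}\lesssim1$. Thus
$p_t(x,y)\lesssim\tau^{C_1}/V(x,R)$, which is the upper bound with $C_2=\theta/2$.
\end{proof}

Finally, we drop the doubling assumption and let $X$ be geodesic.

\begin{proof}[Proof of Theorem \ref{thm:geodesic}]
Take $\Psi(r)=r^\beta$. Then $t\Phi(d/t)$ is a constant multiple of
$(d^\beta/t)^{1/(\beta-1)}$. Balls have finite measure by the Hopf--Rinow theorem.

Assume \ref{eq:HKbeta}. For $t=r^\beta$ and almost every $x$,
\[
 1\ge\int_{B(x,2r)}p_t(x,y)\,d\mu(y)\gtrsim V(x,2r)/V(x,r).
\]
Given any $x$, choose $x'\in B(x,r/2)$ at which this holds for the radii $r/2$, $r$
and $2r$. Then $V(x,2r)\le V(x',4r)\lesssim V(x',r/2)\le V(x,r)$. So $\mu$ is
doubling, and Theorem~\ref{thm:main} gives $\textup{PI}(\beta)$ and
$\textup{CE}_\delta(\beta)$ for some $\delta>0$.

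Conversely, assume these three conditions. Theorem~\ref{thm:main} gives the upper
bound and the near diagonal lower bound at all points, with $\kappa<1$. Let $n$ be
the least positive integer such that
\[
 d(x,y)/n\le\rho:=\tfrac\kappa3(t/n)^{1/\beta}.
\]
Then $n\lesssim1+(d(x,y)^\beta/t)^{1/(\beta-1)}$. Take equally spaced points
$x=x_0,\dots,x_n=y$ on a geodesic, and let $B_i:=B(x_i,\rho)$. There is a constant
$c\in(0,1)$ such that $p_{t/n}\ge c/\mu(B_i)$ on $B_i\times B_{i+1}$. Restricting
the $n$-step semigroup identity to $B_1\times\dots\times B_{n-1}$ gives
\[
 p_t(x,y)\ge c^n/\mu(B_0)\ge c^n/V(x,t^{1/\beta}),
\]
which is the lower bound in \ref{eq:HKbeta}.
\end{proof}

\subsection{Concluding remarks}

\begin{remark}
Lemma~\ref{lem:sobolev}, with $E=B$, and H\"older's inequality give
\[
 \int f^2\,d\Gamma\Span{\xi}\lesssim\Gamma\Span{f}(3\sigma B)
 +\frac1{\Psi(R)}\int_Bf^2\,d\mu ,
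\]
a simplified cutoff Sobolev inequality. So that lemma alone performs the reduction
to the earlier characterizations. The rest of Part (I), the regularity estimates
and Section~\ref{sec:HK} take the place of the results quoted in \cite{An}.
\end{remark}

\begin{remark}
The assumption $\delta>0$ is used only in Lemma~\ref{lem:sobolev}, where it makes
the series converge and gives $q>2$. Our argument therefore does not reprove the
theorem of Eriksson-Bique \cite{EB}, which assumes only the capacity bound
\eqref{eq:cap} in place of \ref{eq:CE}.
\end{remark}

\end{document}
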